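\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}
\def\R{\mathbb{R}}
\def\E{\mathbf{E}}
\def\la{\langle}
\def\ra{\rangle}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}

\begin{document}

\begin{center}
{\large\textbf{A Short Construction of Discontinuous Superprocesses\\
with Dependent Spatial Motion}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof that the martingale problem for the superprocess
with dependent spatial motion and general branching mechanism is
well-posed. This is the main result of [H. He, Discontinuous
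superprocesses with dependent spatial motion, Stochastic Process. Appl.
119 (2009) 130--166]. For uniqueness, we observe that the law of a
Poisson sample from any solution satisfies the forward equation of a
particle system with bounded branching rate. One estimate in total
variation shows that this equation determines the law. For existence, we
check the positive maximum principle. The jumps are never truncated,
only the first moment is used, and no stochastic calculus for jump
processes is needed. The proof does not require ellipticity of the
motion or differentiability of the branching coefficients.
\end{abstract}

\section{Introduction}

Notation: Let $\hat\R=\R\cup\{\partial\}$ be the one-point
compactification of the line. For a metrizable space $E$ we write $M(E)$
for the finite Borel measures on $E$ with the weak topology, $B(E)$ for
the bounded Borel functions and $C(E)$ for the bounded continuous ones.
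If $E$ is locally compact, $\hat C(E)$ consists of the continuous
functions vanishing at infinity. Functions in $C^2(\R^n)$ are bounded and
continuous together with their derivatives up to order two. The
subscript ``$c$'' indicates compact support and the superscript ``$+$''
non-negativity. Partial derivatives of $f$ are written $f^i$ and
$f^{ij}$, the supremum norm is $\|\cdot\|$, and
$\la f,\mu\ra=\int f\,d\mu$. We fix $\chi\in C_c^\infty(\R)$ with
$1_{[-1,1]}\le\chi\le1_{[-2,2]}$ and put $\chi_j(x)=\chi(x/j)$.

\bigskip

\emph{Superprocesses with dependent spatial motion} (SDSM) describe
branching populations whose members are moved by a common noise as well
as by individual ones. The continuous models are due to Wang
\cite{W97,W98} and Dawson \emph{et al} \cite{DLW01}, and jumps were added
by He \cite{H09}. Throughout the paper $c\in C^2(\R)$, the function
$h\in C(\R)$ is square-integrable, and
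\[
\rho(x)=\int_\R h(y-x)h(y)\,dy
\]
belongs to $C^2(\R)$. With $a(x)=c(x)^2+\rho(0)$, the joint motion of $m$
particles has generator
\[
G^m=\frac12\sum_{i=1}^m a(x_i)\frac{\partial^2}{\partial x_i^2}
+\frac12\sum_{i\ne j}\rho(x_i-x_j)
\frac{\partial^2}{\partial x_i\partial x_j}.
\]
The branching mechanism is
\[
\Psi(x,z)=\frac12\sigma(x)z^2
+\int_0^\infty(e^{-z\xi}-1+z\xi)\gamma(x,d\xi).
\]
Let $\delta F(\mu)/\delta\mu(x)$ be the right derivative of
$\xi\mapsto F(\mu+\xi\delta_x)$ at zero. The SDSM with parameters
$(a,\rho,\Psi)$ has generator $\cL=\cA+\cB$, where
\begin{align*}
\cA F(\mu)&=\frac12\int_\R a(x)\frac{d^2}{dx^2}
\frac{\delta F(\mu)}{\delta\mu(x)}\mu(dx)\\
&\quad+\frac12\int_{\R^2}\rho(x-y)\frac{d^2}{dx\,dy}
\frac{\delta^2F(\mu)}{\delta\mu(x)\delta\mu(y)}\mu(dx)\mu(dy),\\
\cB F(\mu)&=\frac12\int_\R\sigma(x)
\frac{\delta^2F(\mu)}{\delta\mu(x)^2}\mu(dx)\\
&\quad+\int_\R\mu(dx)\int_0^\infty\Big(F(\mu+\xi\delta_x)-F(\mu)
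-\xi\frac{\delta F(\mu)}{\delta\mu(x)}\Big)\gamma(x,d\xi).
\end{align*}
We consider two conditions on the branching coefficients:
\begin{enumerate}
\item[(H1)] $\sigma\in B(\R)^+$, $\gamma$ is a kernel from $\R$ to
$(0,\infty)$, and
\[
\beta:=\sup_x\Big[\sigma(x)
+\int_0^\infty(\xi\wedge\xi^2)\gamma(x,d\xi)\Big]<\infty;
\]
\item[(H2)] $\sigma$ extends continuously to $\hat\R$, and so does
$\int_\Gamma(\xi\wedge\xi^2)\gamma(\cdot,d\xi)$ for every Borel set
$\Gamma\subset(0,\infty)$.
\end{enumerate}
The main result of \cite{H09}, Theorems 2.6 and 3.2 there, is that the
$(\cL,\mu)$-martingale problem is well-posed for every $\mu\in M(\R)$.
It is proved under (H1), (H2) and two further assumptions: $|c|$ is
bounded away from zero, and the functions in (H2) have two continuous
derivatives vanishing at infinity. We shall prove uniqueness under (H1)
alone, and existence under (H1) and (H2).

Since the process may have infinite variance, the moment duality of
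\cite{DLW01} does not apply to it directly. The proof in \cite{H09}
therefore starts from a `killed' martingale problem without big jumps.
That problem is solved by a particle approximation, a function-valued
dual and bounds on all moments. The big jumps are then restored by means
of a semimartingale decomposition in the manner of El Karoui and Roelly
\cite{ER91}, a measure-valued version of the localization of Stroock
\cite{S75}, and a perturbation argument. None of these steps occurs
below. Our subject is the well-posedness theorem, and the other results
of \cite{H09} are neither used nor reproved.

For uniqueness we replace the monomials $\la w,\mu^m\ra$ by the bounded
functions
\[
e^{-\la1,\mu\ra}\la w,\mu^m\ra/m!\,,
\]
which describe a Poisson sample with intensity $\mu$. On these functions
$\cL$ acts as the generator of a branching particle system. Whatever the
tail of $\gamma$, each particle of this system branches at the finite
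rate $\beta$. So branching enters the forward equation as a positive
kernel of known total mass, and it can be estimated in total variation.
For existence we check that $\cL$ satisfies the positive maximum
principle on $M(\hat\R)$. A single family of supermartingales then
excludes both explosion and escape of mass to $\partial$.

Both ideas have antecedents. That Poissonization turns a superprocess
with independent motion into a branching particle system is well known;
see Fleischmann and Swart \cite{FS04}, and Foucart and H\'enard
\cite{FH25} for Poissonian intertwining of continuous state branching
processes. The closest work to Section 2 is Kurtz and Rodrigues
\cite{KR11}. They compute Poisson averages of generators and use a Markov
mapping theorem to transfer uniqueness from an infinite system of
particles with levels. Here no particle process is constructed, and we
need only a forward equation. Our estimate for it is in the spirit of the
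classical $\ell^1$ treatment of Markov chains by Kato \cite{K54}. The use
of the positive maximum principle for measure-valued processes follows
Cuchiero \emph{et al} \cite{CLS19,CGPS21} and Larsson and Svaluto-Ferro
\cite{LS20}. In particular, the optimality conditions derived in Lemma
\ref{Lpmp} are variants of those in Section 3 of \cite{CGPS21}.

Section 2 treats uniqueness and Section 3 treats existence. The two
general theorems that we quote are stated in the following remarks.

\begin{remark}\label{Rcore}\rm
Since $\rho(x-x')=\int h(y-x)h(y-x')dy$, the coefficient matrix of $G^m$
is non-negative definite. Its entries lie in $C^2(\R^m)$. For such an
operator, Theorem 8.2.5 of \cite{EK86} says that the closure of its
restriction to $C_c^\infty(\R^m)$ generates a Feller semigroup on
$\hat C(\R^m)$. (This finite-dimensional fact is also used in
\cite{H09}.) Let $\cT_m$ be the linear span of the products
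$\phi_1(x_1)\cdots\phi_m(x_m)$ with $\phi_i\in C_c^2(\R)^+$, or
equivalently with $\phi_i\in C_c^2(\R)$. Each function in
$C_c^\infty(\R^m)$ is a limit in the $C^2$ norm of elements of $\cT_m$:
fix a large $j$, approximate it by polynomials in $C^2([-2j,2j]^m)$, and
multiply these by $\prod_i\chi_j(x_i)$. Hence $\cT_m$ is a core, and for
every $\lambda>0$,
\begin{equation}\label{core}
(\lambda-G^m)\cT_m\text{ is dense in }\hat C(\R^m),\qquad
\lambda\|w\|\le\|(\lambda-G^m)w\|\quad(w\in\cT_m).
\end{equation}
This is also true for $m=0$, where $\R^0$ is a point, $\cT_0=\R$ and
$G^0=0$.
\end{remark}

\begin{remark}\label{Rpmp}\rm
Let $E$ be a locally compact separable metric space with one-point
compactification $E\cup\{\Delta\}$, and let $L$ be a densely defined
linear operator on $\hat C(E)$. Suppose that $LF(e)\le0$ whenever a
function $F$ in its domain attains a non-negative maximum at $e\in E$.
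Theorem 4.5.4 of \cite{EK86} then provides, for each starting point, a
c\`adl\`ag process $X$ in $E\cup\{\Delta\}$ such that
$F(X_t)-\int_0^tLF(X_s)ds$ is a martingale for all $F$ in the domain.
Here $F(\Delta)=LF(\Delta)=0$.
\end{remark}

\section{Uniqueness}

In this section we assume (H1).

\subsection{Martingale problem and test functions}

All our test functions have the form
\begin{equation}\label{cyl}
F(\mu)=f(\la\phi,\mu\ra),\qquad
\phi=(\phi_1,\dots,\phi_n),\quad\phi_i\in C^2(\R)^+,
\end{equation}
with $f$ twice continuously differentiable on $\R^n$. Let $\cC$ be the
class of those for which $f$, $f^i$ and $f^{ij}$ are bounded on the cone
$\{\la\phi,\mu\ra:\mu\in M(\R)\}$. The domain $\cD(\cL)$ of \cite{H09} is
the subclass in which $\phi_i\in C_c^2(\R)^+$, $f$ has a finite limit at
infinity, and $f^i(z)$ and $f^{ij}(z)$ are $o(|z|^{-2})$ as
$|z|\to\infty$. In particular, any $f\in C_c^2(\R^n)$ is allowed.

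\begin{definition}
A c\`adl\`ag $M(\R)$-valued process $X$ with $X_0=\mu$ solves the
$(\cL,\mu)$-martingale problem if, for every $F\in\cD(\cL)$,
\[
M^F_t:=F(X_t)-F(X_0)-\int_0^t\cL F(X_s)ds,\qquad t\ge0,
\]
is a local martingale.
\end{definition}

For a function $u$ on $[0,\infty)$ with bounded continuous derivatives
$u'$ and $u''$, put
\[
\Lambda_xu=\frac12\sigma(x)u''(0)
+\int_0^\infty\big(u(\xi)-u(0)-\xi u'(0)\big)\gamma(x,d\xi).
\]
The integrand is bounded in absolute value by
$2(\|u'\|+\|u''\|)(\xi\wedge\xi^2)$. We have
\begin{gather}
|\Lambda_xu|\le2\beta(\|u'\|+\|u''\|),\label{bound}\\
\Lambda_xu\le0\quad\text{if }u(\xi)\le u(0)+\xi u'(0)
\text{ for all }\xi\ge0.\label{sign}
\end{gather}
For $F\in\cC$, with $z=\la\phi,\mu\ra$ and
$u_{\mu,x}(\xi)=F(\mu+\xi\delta_x)=f(z+\xi\phi(x))$, the generator reads
\begin{align}
\cA F(\mu)&=\frac12\sum_if^i(z)\la a\phi_i'',\mu\ra
+\frac12\sum_{i,j}f^{ij}(z)\int_\R\la h(y-\cdot)\phi_i',\mu\ra
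\la h(y-\cdot)\phi_j',\mu\ra dy,\label{A}\\
\cB F(\mu)&=\int\Lambda_xu_{\mu,x}\,\mu(dx).\label{B}
\end{align}
It follows that
\begin{equation}\label{growth}
|\cL F(\mu)|\le C(1+\la1,\mu\ra)^2,
\end{equation}
where $C$ depends on $F$ only through $n$, the $C^2$ norms of the
$\phi_i$, and the bounds for $f^i$ and $f^{ij}$ on the cone.

\begin{lemma}\label{Lcut}
Let $X$ be a c\`adl\`ag $M(\R)$-valued process and let $F\in\cC$ be given
by \eqref{cyl}. Define $F_j$ in either of the following ways:
\begin{enumerate}
\item[\rm(a)] replace $f(z)$ by $\chi_j(|z|)f(z)$;
\item[\rm(b)] when $f\in C_c^2(\R^n)$, replace $\phi$ by $\chi_j\phi$.
\end{enumerate}
If every $M^{F_j}$ is a local martingale, then so is $M^F$. Consequently,
if $X$ solves the $(\cL,\mu)$-martingale problem, then $M^F$ is a
martingale for each $F\in\cC$ such that $\cL F$ is bounded.
\end{lemma}

\begin{proof}
In both cases the $F_j$ are uniformly bounded and satisfy \eqref{growth}
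with a common constant. By dominated convergence, $F_j\to F$ and
$\cL F_j\to\cL F$ pointwise. The stopping times
\[
\tau_k=\inf\Big\{t\ge0:\int_0^t(1+\la1,X_s\ra)^2ds\ge k\Big\}
\]
increase to infinity. For fixed $k$, the processes
$M^{F_j}_{\cdot\wedge\tau_k}$ are bounded uniformly in $j$. Hence they
and their limit $M^F_{\cdot\wedge\tau_k}$ are martingales. For the last
assertion, note that (a) followed by (b) leads from $\cC$ into
$\cD(\cL)$. So $M^F$ is a local martingale, and it is bounded on bounded
time intervals.
\end{proof}

Fix a smooth concave non-decreasing function $g$ such that $g(z)=z$ for
$z\le1$ and $g$ is constant on $[2,\infty)$. By \eqref{sign}, \eqref{A}
and \eqref{B}, for $\psi\in C^2(\R)^+$ and $F(\mu)=g(\la\psi,\mu\ra)$,
\begin{equation}\label{concave}
\cL F(\mu)\le\frac12g'(\la\psi,\mu\ra)\la a\psi'',\mu\ra.
\end{equation}

\begin{lemma}\label{Lmean}
Every solution of the $(\cL,\mu)$-martingale problem satisfies
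$\E\la1,X_t\ra\le\la1,\mu\ra$.
\end{lemma}

\begin{proof}
Let $F_k(\nu)=kg(\la1,\nu\ra/k)$. Then $\cL F_k\le0$ by \eqref{concave},
and $\cL F_k$ is bounded because it vanishes when $\la1,\nu\ra\ge2k$.
Lemma \ref{Lcut} gives $\E F_k(X_t)\le F_k(\mu)\le\la1,\mu\ra$. Let
$k\to\infty$ and apply Fatou's lemma.
\end{proof}

\subsection{Poissonization}

Let $S$ be the disjoint union of the spaces $\R^m$, $m\ge0$. A function
on $\R^m$ is extended by zero to $S$. For $w\in B(S)$ set
\begin{equation}\label{Pi}
\Pi w(\mu)=e^{-\la1,\mu\ra}\sum_{m=0}^\infty\frac1{m!}
\int_{\R^m}w\,d\mu^m .
\end{equation}
Thus $\Pi$ is a probability kernel, and $\Pi(\mu,\cdot)$ is the law of
the points of a Poisson random measure with intensity $\mu$, listed in
random order.

Let $\pi_k(\xi)=e^{-\xi}\xi^k/k!$ and
$q_k(x)=\Lambda_x\pi_k+\beta1_{\{k=1\}}$. Explicitly,
\begin{gather*}
q_0(x)=\Psi(x,1),\qquad
q_1(x)=\beta-\sigma(x)-\int_0^\infty\xi(1-e^{-\xi})\gamma(x,d\xi),\\
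q_k(x)=\frac12\sigma(x)1_{\{k=2\}}
+\int_0^\infty\pi_k(\xi)\gamma(x,d\xi),\qquad k\ge2.
\end{gather*}
These numbers are non-negative, since
$\xi(1-e^{-\xi})\le\xi\wedge\xi^2$. Their sum is $\beta$, since
$\sum_{k\ge2}\pi_k(\xi)=1-e^{-\xi}-\xi e^{-\xi}$.

For $w\in B(S)$, let $\tilde w(\delta_{x_1}+\dots+\delta_{x_n})$ be the
average of $w$ over the $n!$ permutations of $(x_1,\dots,x_n)$. Define a
positive kernel $K$ on $S$ by
\[
Kw(x_1,\dots,x_n)=\sum_{i=1}^n\sum_{k=0}^\infty q_k(x_i)\,
\tilde w\Big(k\delta_{x_i}+\sum_{l\ne i}\delta_{x_l}\Big).
\]
In words, a particle at $x$ is replaced by $k$ particles at rate
$q_k(x)$. Clearly
\begin{equation}\label{mass}
K(\mathbf x,S)=\beta n,\qquad\mathbf x\in\R^n.
\end{equation}

\begin{lemma}\label{Lint}
If $m\ge0$ and $w\in\cT_m$, then $\Pi w\in\cC$ and
\begin{equation}\label{inter}
\cL\Pi w=\Pi(G^mw+Kw-\beta mw).
\end{equation}
In particular, $\cL\Pi w$ is bounded.
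\end{lemma}

\begin{proof}
By linearity we may take $w=\phi_1(x_1)\cdots\phi_m(x_m)$ with
$\phi_i\in C_c^2(\R)^+$. Then
\[
F(\mu):=\Pi w(\mu)=\frac1{m!}e^{-\la1,\mu\ra}
\prod_{i=1}^m\la\phi_i,\mu\ra
\]
lies in $\cC$, because $\la\phi_i,\mu\ra\le\|\phi_i\|\la1,\mu\ra$. The
terms of \eqref{A} in which the exponential is differentiated contain a
derivative of the function $1$, so they vanish. The remaining terms give
$\cA F=\Pi G^mw$.

Let $Z$ be a Poisson random measure with intensity $\mu$ and put
$w_k(x)=\E\tilde w(Z+k\delta_x)$, which is zero for $k>m$. Adding
$\xi\delta_x$ to the intensity adds an independent Poisson number of
points at $x$, with mean $\xi$. Hence
$u_{\mu,x}=\sum_{k\le m}w_k(x)\pi_k$, and \eqref{B} becomes
\[
\cB F(\mu)=\int_\R\mu(dx)\,\E\Big[\sum_kq_k(x)\tilde w(Z+k\delta_x)
-\beta\tilde w(Z+\delta_x)\Big].
\]
Now use Mecke's formula
$\int\mu(dx)\E H(x,Z+\delta_x)=\E\int Z(dx)H(x,Z)$ for bounded measurable
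$H$, which amounts to a shift of the index in \eqref{Pi}. We get
\[
\cB F(\mu)=\E\int_\R Z(dx)\Big[\sum_kq_k(x)\tilde w(Z+(k-1)\delta_x)
-\beta\tilde w(Z)\Big]=\Pi(Kw-\beta mw)(\mu).
\]
Finally, $Kw$ vanishes on $\R^n$ for $n>m+1$, so it is bounded by
\eqref{mass}.
\end{proof}

\subsection{Uniqueness for the $(\cL,\mu)$-martingale problem}

\begin{theorem}\label{Tuniq}
Assume {\rm(H1)} and let $\mu\in M(\R)$. Any two solutions of the
$(\cL,\mu)$-martingale problem have the same distribution.
\end{theorem}

\begin{proof}
Let $X$ and $Y$ be solutions. Suppose that $0=t_0<\dots<t_n=r$ and that
$(X_{t_0},\dots,X_{t_n})$ and $(Y_{t_0},\dots,Y_{t_n})$ have the same
law, as is the case for $n=0$. By induction, it suffices to show that
this remains true when a further time $r+t$ is appended.

\emph{Step 1.} Fix a Borel set $A\subset M(\R)^{n+1}$ and define finite
measures on $S$ by
\[
\nu^X_t=\E\big[1_A(X_{t_0},\dots,X_{t_n})\,\Pi(X_{r+t},\cdot)\big],
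\qquad t\ge0.
\]
Define $\nu^Y_t$ in the same way and let $\nu_t=\nu^X_t-\nu^Y_t$. Then
$\nu_0=0$, so Lemmas \ref{Lcut} and \ref{Lint} give the forward equation
\[
\la w,\nu_t\ra=\int_0^t\la G^mw+Kw-\beta mw,\nu_s\ra ds,
\qquad w\in\cT_m.
\]
For $\alpha>0$, the finite signed measure
$\eta=\int_0^\infty e^{-\alpha t}\nu_t\,dt$ therefore satisfies
\begin{equation}\label{res}
\la(\alpha+\beta m-G^m)w,\eta\ra=\la Kw,\eta\ra,\qquad w\in\cT_m.
\end{equation}
Let $|\eta|$ be its total variation measure and $e_m=|\eta|(\R^m)$. The
mean number of points in a Poisson sample is the mass of the intensity.
Hence Lemma \ref{Lmean} gives
\begin{equation}\label{finite}
\sum_mme_m\le2\la1,\mu\ra/\alpha<\infty.
\end{equation}

\emph{Step 2.} We claim that $\eta=0$. For $w\in\cT_m$ and
$v=(\alpha+\beta m-G^m)w$, equation \eqref{res} and the inequality in
\eqref{core} yield
\[
|\la v,\eta\ra|\le\frac{\|v\|}{\alpha+\beta m}
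\int_SK(\mathbf x,\R^m)\,|\eta|(d\mathbf x).
\]
Such functions $v$ are dense in $\hat C(\R^m)$, so
\[
(\alpha+\beta m)e_m\le\int_SK(\mathbf x,\R^m)\,|\eta|(d\mathbf x).
\]
Summing over $m$ and using \eqref{mass}, we obtain
\[
\alpha\sum_me_m+\beta\sum_mme_m\le\beta\sum_mme_m .
\]
By \eqref{finite}, all the $e_m$ vanish.

\emph{Step 3.} Let $\phi\in C(\R)$ with $0\le\phi\le1$, and let
$w\in B(S)$ be equal to $\prod_{i=1}^m(1-\phi(x_i))$ on each $\R^m$. Then
$\Pi w=e^{-\la\phi,\cdot\ra}$. The function $t\mapsto\la w,\nu_t\ra$ is
thus bounded and right continuous, and by Step 2 its Laplace transform is
zero. Hence, for all $t\ge0$,
\[
\E\big[1_A(X_{t_0},\dots,X_{t_n})e^{-\la\phi,X_{r+t}\ra}\big]
=\E\big[1_A(Y_{t_0},\dots,Y_{t_n})e^{-\la\phi,Y_{r+t}\ra}\big].
\]
With $\theta\phi$ in place of $\phi$, both sides are analytic in
$\theta>0$, so the equality holds for every $\phi\in C(\R)^+$. A finite
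measure on $M(\R)$ is determined by its Laplace functional, and $A$ was
arbitrary. This completes the induction.
\end{proof}

\begin{remark}\rm
The functions $Kw$ are integrated but never differentiated. This is why
the theorem allows merely measurable branching coefficients. It also
allows $c\equiv0$. Both cases lie outside the duality argument of
\cite{H09}; see Remark 2.2 there.
\end{remark}

\section{Existence}

In this section we assume (H1) and (H2).

\subsection{Positive maximum principle}

Let $u'$ and $u''$ be bounded and continuous. The bounded function
$(u(\xi)-u(0)-\xi u'(0))/(\xi\wedge\xi^2)$ is a uniform limit of simple
functions on $(0,\infty)$. So (H1) and (H2) imply that
$x\mapsto\Lambda_xu$ extends continuously to $\hat\R$. This defines a
linear functional $\Lambda_\partial$, which inherits \eqref{bound} and
\eqref{sign}.

The space $E=M(\hat\R)$ is locally compact, separable and metrizable, and
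the sets $\{\mu:\la1,\mu\ra\le R\}$ are compact. Let $\cD_c$ consist of
the functions on $E$ of the form \eqref{cyl}, with $\phi_1=1$ and
$\phi_2,\dots,\phi_n\in C_c^2(\R)^+$, which vanish when $\la1,\mu\ra$ is
large. For these we can and do take $f\in C_c^2(\R^n)$. The class $\cD_c$
is an algebra that separates points and has no common zero, so it is
dense in $\hat C(E)$ by the Stone--Weierstrass theorem. We define $\cL$
on $\cD_c$ by \eqref{A} and \eqref{B}. The integrals with respect to
$\mu$ are taken over $\R$ in \eqref{A} and over $\hat\R$ in \eqref{B}.

\begin{lemma}\label{Lpmp}
Let $F\in\cD_c$. Then $\cL F\in\hat C(E)$. If $F$ attains its maximum
over $E$ at $\mu$, then $\cL F(\mu)\le0$.
\end{lemma}

\begin{proof}
The functions $a\phi_i''$ and $\rho(x-y)\phi_i'(x)\phi_j'(y)$ are
continuous with compact support, so $\cA F$ is continuous on $E$. Choose
$R$ such that $f(z)=0$ for $z_1\ge R$. The derivatives
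$u'_{\mu,x}(\xi)$ and $u''_{\mu,x}(\xi)$ are jointly continuous in
$(\mu,x,\xi)$ and vanish for $\xi\ge R$. Hence they depend continuously
on $(\mu,x)$ in the supremum norm. By \eqref{bound}, $\Lambda_xu_{\mu,x}$
is continuous on $E\times\hat\R$, and as $\hat\R$ is compact, $\cB F$ is
continuous. Moreover $\cL F(\mu)=0$ when $\la1,\mu\ra>R$. This proves the
first assertion.

Now let $\mu$ be a maximum point, $z=\la\phi,\mu\ra$, and
\[
v(x)=u'_{\mu,x}(0)=\sum_if^i(z)\phi_i(x).
\]
Each $u_{\mu,x}$ is maximal at $0$, so $v\le0$ on $\hat\R$. The function
$r\mapsto F(r\mu)$ is maximal at $r=1$, so $\la v,\mu\ra=0$. Thus
$v(x)=0$ for $\mu$-almost every $x$. At such a point \eqref{sign} gives
$\Lambda_xu_{\mu,x}\le0$. If $x\in\R$, we also have $v''(x)\le0$, since
$x$ maximizes $v$. Therefore
\begin{equation}\label{first}
\cB F(\mu)\le0,\qquad\la c^2v'',\mu\ra\le0.
\end{equation}
For $y,r\in\R$, let $\mu_{y,r}$ be the image of $\mu$ under the map which
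sends $x\in\R$ to $x+rh(y-x)$ and fixes $\partial$. The function
$r\mapsto F(\mu_{y,r})$ is maximal at $r=0$, so its second derivative
there satisfies
\[
\la h(y-\cdot)^2v'',\mu\ra+\sum_{i,j}f^{ij}(z)
\la h(y-\cdot)\phi_i',\mu\ra\la h(y-\cdot)\phi_j',\mu\ra\le0.
\]
Integrate over $y$. As $a=c^2+\rho(0)$, the result is
$2\cA F(\mu)-\la c^2v'',\mu\ra\le0$. Together with \eqref{first}, this
gives $\cL F(\mu)\le0$.
\end{proof}

\subsection{Existence for the $(\cL,\mu)$-martingale problem}

\begin{theorem}\label{Texist}
Assume {\rm(H1)} and {\rm(H2)}. The $(\cL,\mu)$-martingale problem has a
solution for every $\mu\in M(\R)$.
\end{theorem}

\begin{proof}
By Lemma \ref{Lpmp} and Remark \ref{Rpmp}, there is a c\`adl\`ag process
$X$ in $E\cup\{\Delta\}$ with $X_0=\mu$ such that $M^F$ is a martingale
for all $F\in\cD_c$. To see that it stays in $M(\R)$, let
$\kappa=1+\|a\|\,\|\chi''\|$ and
\[
\psi_j=1-\chi_j+\kappa j^{-2},\qquad
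V_j(\nu)=g(\la\psi_j,\nu\ra),\qquad V_j(\Delta)=g(2).
\]
Since $\psi_j$ is bounded away from zero, $V_j-g(2)\in\cD_c$. We have
$\frac12a\psi_j''\le\kappa j^{-2}\le\psi_j$, and $zg'(z)\le g(z)$ by
concavity. Inequality \eqref{concave} remains valid on $E$, and it gives
$\cL V_j\le V_j$. This also holds at $\Delta$, where $\cL V_j=0$. Hence
$e^{-t}V_j(X_t)$ is a non-negative c\`adl\`ag supermartingale. For $T>0$
and $0<\varepsilon<1$, the maximal inequality yields
\[
\mathbf P\Big\{\sup_{t\le T}V_j(X_t)>\varepsilon\Big\}
\le\varepsilon^{-1}e^T\la\psi_j,\mu\ra\longrightarrow0
\qquad(j\to\infty).
\]
The set $\{V_j\le\varepsilon\}$ is closed in $E\cup\{\Delta\}$ and is
contained in $\{\nu\in E:\nu(\{\partial\})\le\varepsilon\}$. So almost
surely the latter set contains $X_t$ and $X_{t-}$ for all $t\le T$.
Letting $\varepsilon\downarrow0$ and $T\uparrow\infty$ along sequences,
we find that almost surely all values and left limits of $X$ lie in
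$M(\R)$. The topology induced on $M(\R)$ by $E$ is the weak topology.
Thus, after a null set is discarded, $X$ is a c\`adl\`ag $M(\R)$-valued
process.

Finally, let $F\in\cD(\cL)$. Write it in the form \eqref{cyl} with an
additional function $\phi_1=1$, on whose coordinate $f$ does not depend.
The functions $F_j$ of Lemma \ref{Lcut}(a) then belong to $\cD_c$. By
that lemma, $M^F$ is a local martingale.
\end{proof}

Theorems \ref{Tuniq} and \ref{Texist} together give the following
statement, which contains the main result of \cite{H09}.

\begin{theorem}
Assume {\rm(H1)} and {\rm(H2)}. For each $\mu\in M(\R)$ there is exactly
one probability measure on the Skorokhod space $D([0,\infty),M(\R))$
under which the coordinate process solves the $(\cL,\mu)$-martingale
problem.
\end{theorem}

\end{document}
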